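\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage[colorlinks=true]{hyperref}
\sectionfont{\centering}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\md}{\overline{d}}
\newcommand{\MD}{\overline{\Delta}}

\title{A short proof of the exact total degree threshold\\
for the square of a Hamilton cycle in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent As a directed analogue of the P\'osa--Seymour conjecture, DeBiasio, Han, Lo, Molla, Piga and Treglown predicted the minimum total degree that forces the $k$th power of a Hamilton cycle in a large digraph. Wang, Wei and Yan recently proved the case $k=2$ by the regularity method and a stability analysis. We give a short elementary proof of their theorem, with an explicit bound on the order: every digraph on $n\ge 10^6$ vertices with minimum total degree at least $(8n-7)/5$ contains the square of a Hamilton cycle. The proof has no extremal case, and the only result it quotes is Hoeffding's inequality.
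\end{abstract}

\section{Introduction}

Minimum degree conditions for spanning cycles go back to Dirac \cite{Dirac}, who showed that minimum degree $n/2$ makes a graph on $n\ge3$ vertices Hamiltonian. P\'osa (for $k=2$) and Seymour (in general) conjectured that minimum degree $kn/(k+1)$ forces the \emph{$k$th power} of a Hamilton cycle, that is, a cyclic ordering of all the vertices in which each is joined to the next $k$. The second power is also called the \emph{square}. Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} proved the conjecture for large $n$ using the regularity lemma. For squares, proofs without that lemma were found by Levitt, S\'ark\"ozy and Szemer\'edi \cite{LSS} and by Ch\^au, DeBiasio and Kierstead \cite{CDK}, the latter building on work of Fan and Kierstead \cite{FK1,FK2}.

\smallskip

In a digraph, each vertex is required to send arcs to the next $k$. Treglown \cite{Treglown} asked which minimum semi-degree guarantees this. DeBiasio, Han, Lo, Molla, Piga and Treglown \cite{DHLMPT} considered instead the \emph{minimum total degree} $\delta(D)=\min_v(d^+(v)+d^-(v))$. They conjectured the exact threshold for every $k$, gave constructions matching it, and obtained the case $k=2$ asymptotically.

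\begin{theorem}[\cite{DHLMPT}]
Let $\eta>0$ and let $n$ be large in terms of $\eta$. Then every $n$-vertex digraph $D$ with $\delta(D)\ge(8/5+\eta)n$ contains the square of a Hamilton cycle.
\end{theorem}

Wang, Wei and Yan \cite{WWY} removed the error term, proving the next theorem for all sufficiently large $n$. The purpose of this paper is to give a simpler proof, which also makes the bound on $n$ explicit.

\begin{theorem}\label{thm:main}
Let $n\ge10^6$. Put $c=2$ if $n\equiv2,4\pmod5$ and $c=1$ otherwise. If $D$ is a digraph on $n$ vertices with $\delta(D)\ge 8n/5-c$, then $D$ contains the square of a Hamilton cycle.
\end{theorem}

By integrality, the degree condition is the same as $\delta(D)\ge(8n-7)/5$. It is best possible by \cite[Proposition~3.1]{DHLMPT}.

The proof in \cite{WWY} distinguishes a non-extremal case and two extremal cases. It relies on the diregularity lemma, a multigraph tiling theorem from \cite{CDMT}, and the almost covering lemma of \cite{DHLMPT}. We avoid all of these by means of two observations. First, a short induction partitions a dense digraph into a few long square cycles. Second, there is no need to connect arbitrary pairs of arcs. If the pieces are opened and ordered according to out-degree, then all the required connections follow from one lemma that holds well below the threshold. The exact degree condition is used only to find one square path on at most four vertices.

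\smallskip

Several ingredients are borrowed. The plan of joining a few long paths through a random reservoir and then enlarging the resulting cycle comes from \cite{FK1,CDK}, and partitions into square cycles were studied for graphs in \cite{FK2}. Passing a degree condition to the complement of a longest cycle is familiar from proofs of Ghouila-Houri's theorem \cite{GH}. Lemma~\ref{lem:insert} and its use in the last step are the argument of \cite[Lemma~5.1]{WWY}, which we prove again here. The proof of \cite[Lemma~3.4]{WWY} builds connections from arcs inside common neighborhoods, as Lemma~\ref{lem:bridge} does. It also observes, for non-extremal digraphs, that an arc is easily connected to an arc with a smaller common out-neighborhood. That observation was the starting point for our ordering.

\smallskip

\noindent\textbf{Organization.} Section~\ref{sec:prep} fixes notation and outlines the argument. Section~\ref{sec:lemmas} proves the covering, reservoir and connecting lemmas and builds a long square cycle from them. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:completion}, and Section~\ref{sec:remarks} contains a remark and a question.

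\section{Preparations for Theorem \ref{thm:main}}\label{sec:prep}

\subsection{Notation}

Digraphs have no loops or repeated arcs, but may contain both $uv$ and $vu$. We write $|D|$ for the number of vertices of $D$. The out- and in-neighborhoods of a vertex $v$ are $N^+(v)$ and $N^-(v)$, and their sizes are $d^+(v)$ and $d^-(v)$. Two vertices are \emph{adjacent} if at least one arc joins them.

An ordered pair of distinct vertices that is not an arc is a \emph{missing arc}. Let $\md(v,X)$ be the number of missing arcs, in either direction, between $v$ and a vertex set $X$, and put
\[
\MD(D):=\max_{v\in V(D)}\md(v,V(D))=2(|D|-1)-\delta(D).
\]
Deleting vertices does not increase $\MD$.

A \emph{square path} is a sequence $v_1\ldots v_\ell$ of $\ell\ge2$ distinct vertices such that $v_iv_j$ is an arc whenever $j-i\in\{1,2\}$. It goes from its \emph{initial arc} $v_1v_2$ to its \emph{terminal arc} $v_{\ell-1}v_\ell$, and the vertices outside these two arcs are \emph{internal}. A \emph{square cycle} is a cyclic sequence $v_1\ldots v_\ell$ of $\ell\ge1$ distinct vertices such that $v_iv_j$ is an arc whenever $v_i\ne v_j$ and $j-i\equiv1$ or $2\pmod\ell$. In particular, we count a single vertex, and a pair of vertices joined in both directions, as square cycles. The \emph{order} of a path or cycle is its number of vertices.

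\subsection{Overview of the proof of Theorem \ref{thm:main}}

We use the degree condition of Theorem~\ref{thm:main} in the form
\begin{equation}\label{eq:degree}
5\MD(D)\le 2n-3.
\end{equation}
Indeed, if $c=1$, then $5\MD(D)\le2n-5$. If $c=2$, then $2n-5\MD(D)$ is a nonnegative integer congruent to $3$ or $4$ modulo $5$. The proof has three steps.

\smallskip

\noindent\textbf{(S1) Covering.} Set aside a random set $R$ of $\lfloor n/10\rfloor$ vertices, and a short square path $P_0$ that starts at a vertex of minimum out-degree and ends at a vertex of maximum out-degree. Partition the other vertices into at most $11$ square cycles.

\smallskip

\noindent\textbf{(S2) Connecting.} Open each cycle into a path that ends at its vertex of largest out-degree, and list the paths after $P_0$ so that these out-degrees are non-increasing. Join them cyclically through $R$. Every connection leads from higher to lower out-degree, since $P_0$ makes the one return from low to high.

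\smallskip

\noindent\textbf{(S3) Inserting.} Insert the unused vertices of $R$ one at a time.

\section{A long square cycle}\label{sec:lemmas}

\subsection{Insertion and covering lemmas}

\begin{lemma}[Insertion lemma]\label{lem:insert}
Let $C$ be a square cycle in a digraph, and let $v\notin V(C)$. If $\md(v,V(C))<|C|/2$, then there is a square cycle with vertex set $V(C)\cup\{v\}$.
\end{lemma}

\begin{proof}
Write $C=v_1\ldots v_\ell$, with indices modulo $\ell$. We may insert $v$ directly after $v_i$ provided that $v_{i-1}v$, $v_iv$, $vv_{i+1}$ and $vv_{i+2}$ are arcs. Each missing arc between $v$ and $C$ rules out at most two of the $\ell$ values of $i$, so some value remains.
\end{proof}

\begin{lemma}[Covering lemma]\label{lem:cover}
Let $s>0$, and let $H$ be a digraph with $|H|\ge2\MD(H)+s$. Then $V(H)$ can be partitioned into square cycles, each of order at least $s$.
\end{lemma}

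\begin{proof}
We use induction on $|H|$. Let $C$ be a longest square cycle in $H$, and put $H':=H-V(C)$. If $H'$ has no vertices, we are done. Otherwise, Lemma~\ref{lem:insert} gives $\md(v,V(C))\ge|C|/2$ for every $v\in V(H')$. Counting the missing arcs between $H'$ and $C$ from both sides, we get $|H'||C|/2\le|C|\MD(H)$. Thus $|H'|\le2\MD(H)$, and so $|C|\ge s$. We also have $\MD(H')\le\MD(H)-|C|/2$, whence
\[
2\MD(H')+s\le2\MD(H)+s-|C|\le|H'|.
\]
Partition $V(H')$ by the induction hypothesis, and add $C$.
\end{proof}

\subsection{Reservoir and connecting lemmas}

Call an ordered pair $(p,q)$ of vertices of $D$ \emph{good} if $d^+(p)+d^-(q)\ge\delta(D)$. Then
\begin{equation}\label{eq:good}
(p,q)\text{ is good whenever }d^+(p)\ge d^+(q),
\end{equation}
and in particular every pair $(p,p)$ is good. For $W\subseteq V(D)$ and $p\in V(D)$, put
\[
a_W(p):=|W\setminus N^+(p)|\qquad\text{and}\qquad b_W(p):=|W\setminus N^-(p)|.
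\]
If $p\in W$, then $p$ itself is counted in both quantities.

\begin{definition}
Let $r>0$ be real. A set $W\subseteq V(D)$ is an \emph{$r$-reservoir} if $|W|\ge7r+2$ and $a_W(p)+b_W(q)\le3r$ for every good pair $(p,q)$ of $D$.
\end{definition}

Reservoirs exist because $2/5<3/7$. To show this we use Hoeffding's inequality for sampling without replacement \cite[Theorems~1 and~4]{Hoeffding}: if $R$ is a uniformly random $m$-subset of an $n$-set $V$, then for every $S\subseteq V$ and $t>0$,
\[
\mathbb P\bigl(|R\cap S|\ge(|S|/n+t)m\bigr)\le e^{-2t^2m}.
\]

\begin{lemma}[Reservoir lemma]\label{lem:reservoir}
Let $D$ be a digraph on $n\ge10^6$ vertices satisfying \eqref{eq:degree}. Then there are $r>0$ and a set $R$ of $\lfloor n/10\rfloor$ vertices such that $R\setminus U$ is an $r$-reservoir whenever $|U|\le50$.
\end{lemma}

\begin{proof}
Put $m:=\lfloor n/10\rfloor\ge10^5$ and $r:=0.14m+1$. Apply Hoeffding's inequality with $t=0.01$ to the $2n$ sets $V(D)\setminus N^+(p)$ and $V(D)\setminus N^-(p)$. Since $2ne^{-m/5000}<1$, some $m$-set $R$ meets each of these sets $S$ in at most $(|S|/n+0.01)m$ vertices. As $2n-\delta(D)=\MD(D)+2\le0.4n+2$, every good pair $(p,q)$ satisfies
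\[
a_R(p)+b_R(q)\le\Bigl(\frac{2n-\delta(D)}{n}+0.02\Bigr)m\le0.42m+1\le3r.
\]
This bound passes to subsets of $R$. Finally, $m-50\ge0.98m+9=7r+2$.
\end{proof}

\begin{lemma}[Connecting lemma]\label{lem:connect}
Let $W$ be an $r$-reservoir in a digraph $D$, and let $uv$ and $wz$ be vertex-disjoint arcs of $D-W$. Suppose that $(v,w)$ is good and that at least one of $(v,z)$ and $(u,w)$ is good. Then there is a square path from $uv$ to $wz$ with at most four internal vertices, all in $W$.
\end{lemma}

\begin{proof}
Write $a=a_W$ and $b=b_W$, and recall that $a(p)+b(p)\le3r$ for every vertex $p$. Define
\begin{align*}
X&:=W\cap N^+(u)\cap N^+(v), & X'&:=X\cap N^-(w),\\
Y&:=W\cap N^-(w)\cap N^-(z), & Y'&:=Y\cap N^+(v).
\end{align*}
Each of $a(u)$, $b(z)$ and $a(v)+b(w)$ is at most $3r$, so
\begin{equation}\label{eq:sizes}
|X'|,\ |Y'|\ge|W|-6r\ge r+2.
\end{equation}
If $(v,z)$ is good, then
\[
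2|X|+|Y|\ge3|W|-2a(u)-\bigl(a(v)+b(w)\bigr)-\bigl(a(v)+b(z)\bigr)\ge9r.
\]
If $(u,w)$ is good, then likewise $|X|+2|Y|\ge9r$. In either case, $X$ or $Y$ has size at least $3r$. Reversing all arcs and replacing $(u,v,w,z)$ by $(z,w,v,u)$ preserves the hypotheses and the conclusion, and interchanges $X$ and $Y$. We may therefore assume that $|X|\ge3r$.

\smallskip

Let $K$ be a maximal set of pairwise adjacent vertices in $Y'$; it is nonempty by \eqref{eq:sizes}. If some $p\in X'$ has an out-neighbor $q\in K$, then $uvpqwz$ is a square path. If some $p\in X$ has two out-neighbors in $K$, name them $q,q'$ so that $qq'$ is an arc; then $uvpqq'wz$ is a square path. So assume that neither happens, and consider the identity
\[
\sum_{q\in K}\bigl(a(q)+b(q)\bigr)=\sum_{p\in W}\bigl(|K\setminus N^-(p)|+|K\setminus N^+(p)|\bigr).
\]
On the right, each $p\in X$ contributes at least $|K|-1$, and each $p\in X'$ at least $|K|$. Each $p\in Y'$ contributes at least $2$, because by maximality it either lies in $K$ or is non-adjacent to a vertex of $K$. Hence
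\[
3r|K|\ge(|K|-1)|X|+|X'|+2|Y'\setminus X|\ge3r(|K|-1)+r+2|Y'\setminus X|.
\]
Thus $|Y'\setminus X|\le r$, and \eqref{eq:sizes} gives $|X\cap Y|\ge2$.

\smallskip

Choose distinct $p,q\in X\cap Y$ with $d^+(p)\ge d^+(q)$, and put
\[
S:=W\cap N^+(p)\cap N^-(q),\qquad S_1:=S\cap N^+(v),\qquad S_2:=S\cap N^-(w).
\]
Note that $p,q\notin S$. Since $(p,q)$ and $(v,w)$ are good, we have $|S|>4r$ and
\[
|S_1|+|S_2|\ge2|S|-3r>|S|.
\]
So there is a vertex $t\in S_1\cap S_2$. As $a(t)+b(t)\le3r<|S_1|+|S_2|$, this vertex has an in-neighbor in $S_1$ or an out-neighbor in $S_2$. Either way, there is an arc $t_1t_2$ with $t_1\in S_1$ and $t_2\in S_2$, and $uvpt_1t_2qwz$ is the required square path.
\end{proof}

\subsection{Constructing the cycle}

The next lemma is the only place where the exact form of \eqref{eq:degree} matters.

\begin{lemma}\label{lem:bridge}
Let $D$ be an $n$-vertex digraph satisfying \eqref{eq:degree}, and let $x,y$ be distinct vertices. Then some square path of order at most four has first vertex $x$ and last vertex $y$.
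\end{lemma}

\begin{proof}
If $xy$ is an arc, it is such a path. Otherwise, put $Z:=N^+(x)\cap N^-(y)$ and $\MD:=\MD(D)$. Each of $x$ and $y$ lies in at most $\MD-1$ missing arcs other than $xy$, so
\[
|Z|\ge(n-2)-2(\MD-1)=n-2\MD\ge\frac{\MD+3}{2}.
\]
If $Z$ contained no arc, each of its vertices would lie in at least $2(|Z|-1)>\MD$ missing arcs. Hence $Z$ contains an arc $pq$, and $xpqy$ is a square path.
\end{proof}

\begin{lemma}\label{lem:long}
Let $D$ be a digraph on $n\ge10^6$ vertices satisfying \eqref{eq:degree}. Then $D$ has a square cycle of order at least $9n/10$.
\end{lemma}

\begin{proof}
All out-degrees below are taken in $D$. Choose distinct vertices $x$ and $y_0$ of minimum and maximum out-degree, respectively. By Lemma~\ref{lem:bridge}, there is a square path $P_0$ of order at most four with first vertex $x$ and last vertex $y_0$. Take $r$ and $R$ from Lemma~\ref{lem:reservoir}, and put $H:=D-(R\cup V(P_0))$. Then
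\[
|H|-2\MD(H)\ge\frac{9n}{10}-4-\frac{4n}{5}\ge\frac{n}{11}.
\]
By Lemma~\ref{lem:cover}, $V(H)$ can be partitioned into square cycles $C_1,\ldots,C_k$ of order at least $n/11$. In particular, $1\le k\le11$. Let $y_i$ be a vertex of largest out-degree on $C_i$. Reading $C_i$ from the successor of $y_i$ gives a square path $P_i$ on $V(C_i)$ that ends at $y_i$. Number the cycles so that
\[
d^+(y_0)\ge d^+(y_1)\ge\cdots\ge d^+(y_k),
\]
and put $P_{k+1}:=P_0$.

For $i=0,\ldots,k$ in turn, we connect the terminal arc $uv$ of $P_i$ to the initial arc $wz$ of $P_{i+1}$. If $i<k$, then $v=y_i$ has out-degree at least that of every vertex of $P_{i+1}$, so $(v,w)$ and $(v,z)$ are good by \eqref{eq:good}. If $i=k$, then $w=x$ has minimum out-degree, so $(v,w)$ and $(u,w)$ are good. Let $U$ consist of $V(P_0)$ and the internal vertices of the earlier connections. Then $|U|\le4+4k\le48$, so $R\setminus U$ is an $r$-reservoir, and it is disjoint from $P_0,\ldots,P_k$. Lemma~\ref{lem:connect} now gives a square path from $uv$ to $wz$ with at most four internal vertices, all in $R\setminus U$. Let $Q_i$ be the sequence of these internal vertices.

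The cyclic sequence $P_0Q_0P_1Q_1\ldots P_kQ_k$ has no repeated vertex. Any three consecutive vertices in it are consecutive on some $P_i$ or on one of the connecting paths, so it is a square cycle. It contains every vertex outside $R$, and $|R|\le n/10$.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}}\label{sec:completion}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $C$ be a longest square cycle in $D$. By \eqref{eq:degree} and Lemma~\ref{lem:long}, we have $|C|\ge9n/10>2\MD(D)$. If some vertex lay outside $C$, then Lemma~\ref{lem:insert} would give a longer square cycle. Hence $C$ is the square of a Hamilton cycle.
\end{proof}

\section{Remarks}\label{sec:remarks}

DeBiasio et al.\ \cite{DHLMPT} suggested that their degree condition could be lowered under a suitable connectivity assumption. The proof above gives one statement of this kind. Fix $\varepsilon>0$, let $n$ be large, and suppose that $\delta(D)\ge(11/7+\varepsilon)n$, so that $\MD(D)\le(3/7-\varepsilon)n$. The proof of Lemma~\ref{lem:reservoir} then works with $t=\varepsilon/4$ and $3r=(3/7-\varepsilon/4)m$, for sets $U$ of any bounded size. Since $9/10-6/7>1/25$, Lemma~\ref{lem:cover} applies to $H$ with $s=n/25$, and the final insertion step is still valid. Only Lemma~\ref{lem:bridge} is lost. Thus $D$ contains the square of a Hamilton cycle provided that some square path of order at most four starts at a vertex of minimum out-degree and ends at a vertex of maximum out-degree.

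The bound $n\ge10^6$ comes from the choice of the reservoir, and we have not optimized it. Lemmas~\ref{lem:insert}, \ref{lem:cover}, \ref{lem:connect} and~\ref{lem:bridge} make no assumption that the digraph is large, which suggests the following question.

\begin{question}
Does Theorem~\ref{thm:main} hold for every $n\ge3$?
\end{question}

\begin{thebibliography}{99}

\bibitem{CDK}
P.~Ch\^au, L.~DeBiasio and H.~A. Kierstead, P\'osa's conjecture for graphs of order at least $2\times10^8$, \emph{Random Structures Algorithms} 39 (2011), 507--525.

\bibitem{CDMT}
A.~Czygrinow, L.~DeBiasio, T.~Molla and A.~Treglown, Tiling directed graphs with tournaments, \emph{Forum Math. Sigma} 6 (2018), e2.

\bibitem{DHLMPT}
L.~DeBiasio, J.~Han, A.~Lo, T.~Molla, S.~Piga and A.~Treglown, Powers of Hamilton cycles in oriented and directed graphs, arXiv:2412.18336.

\bibitem{Dirac}
G.~A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

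\bibitem{FK1}
G.~Fan and H.~A. Kierstead, The square of paths and cycles, \emph{J. Combin. Theory Ser. B} 63 (1995), 55--64.

\bibitem{FK2}
G.~Fan and H.~A. Kierstead, Partitioning a graph into two square-cycles, \emph{J. Graph Theory} 23 (1996), 241--256.

\bibitem{GH}
A.~Ghouila-Houri, Une condition suffisante d'existence d'un circuit hamiltonien, \emph{C. R. Acad. Sci. Paris} 251 (1960), 495--497.

\bibitem{Hoeffding}
W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{KSS}
J.~Koml\'os, G.~N. S\'ark\"ozy and E.~Szemer\'edi, Proof of the Seymour conjecture for large graphs, \emph{Ann. Comb.} 2 (1998), 43--60.

\bibitem{LSS}
I.~Levitt, G.~N. S\'ark\"ozy and E.~Szemer\'edi, How to avoid using the Regularity Lemma: P\'osa's conjecture revisited, \emph{Discrete Math.} 310 (2010), 630--641.

\bibitem{Treglown}
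A.~Treglown, A note on some embedding problems for oriented graphs, \emph{J. Graph Theory} 69 (2012), 330--336.

\bibitem{WWY}
Z.~Wang, S.~Wei and J.~Yan, The exact total degree threshold for the square of a Hamilton cycle in digraphs, arXiv:2607.13831.

\end{thebibliography}

\end{document}
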